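\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=magenta,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\FIXP}{\mathsf{FIXP}}
\newcommand{\Iter}{\textsc{Iter}}
\newcommand{\Pen}{\operatorname{Pen}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\va}{\bm a}
\newcommand{\ve}{\bm e}
\newcommand{\vg}{\bm g}
\newcommand{\vh}{\bm h}
\newcommand{\vo}{\bm o}
\newcommand{\vq}{\bm q}
\newcommand{\vu}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\vx}{\bm x}
\newcommand{\vy}{\bm y}
\newcommand{\vz}{\bm z}
\newcommand{\vxi}{\bm\xi}

\title{The Complexity of Mixed Equilibria and Their Refinements\\ in Potential Games}
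\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostides, Balcan, Fragkia, Sandholm, Tewolde, and Zhang showed that finding a pure perfect or proper equilibrium of a concise potential game is $\PLS$-complete. When mixing is allowed, the problem is now known to be $\CLS$-complete if all interactions are pairwise. Beyond that case, the best lower bound has been $\CLS$-hardness.

We determine the complexity of the general case. Finding a point close to a Nash, perfect, or proper equilibrium of a concise potential game is $\FIXP_a\cap\PLS$-complete, and finding an exact Nash equilibrium is $\FIXP\cap\PLS$-complete. This answers both parts of a question of those authors. Hardness holds for identical-interest games with two actions per player in which each interaction involves at most three players, and for congestion games with quadratic delays. Neither the number three nor the degree of the delays can be lowered unless $\FIXP_a\cap\PLS=\CLS$. The main tool is a gadget that uses a local search instance to remove unwanted equilibria, and thereby lets a cubic multilinear potential simulate any arithmetic circuit without error.
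\end{abstract}

\section{Introduction}

A potential game~\citep{Ros73,MS96} has an equilibrium for two different reasons. Like every finite game, it has one by Brouwer's theorem. It also has one because improving moves cannot cycle. For $\eps$-approximate Nash equilibria, the computational meaning of this double proof is understood: the problem is complete for $\CLS=\PPAD\cap\PLS$~\citep{FGHS23,BR21}.

An $\eps$-approximate equilibrium can be far from every true equilibrium, however. It is also of little use for refinements such as the perfect equilibria of \citet{Sel75} and the proper equilibria of \citet{Mye78}, which are defined by limits. The standard goal for these concepts is a \emph{strong approximation}, a point close in distance to an exact solution. In general-sum games this task is complete for the class $\FIXP_a$, the discrete counterpart of the class $\FIXP$ of exact algebraic fixed point problems~\citep{EY10,EHMS14,HL18}.

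\citet{ABFSTZ25} studied the computation of refinements in potential games. Their main theorem is that \emph{pure} perfect and proper equilibria of concise potential games are $\PLS$-complete. For \emph{mixed} refinements they proved membership in $\CLS$ when the game is polymatrix, and \citet{APY26} recently supplied the matching hardness result. Outside polymatrix games, \citet{ABFSTZ25} showed that doubly exponentially small trembles may be needed to get near an exact equilibrium, and they left the complexity open. They asked whether exact Nash equilibria of potential games are $\FIXP\cap\PLS$-complete, and whether their strong approximation is $\FIXP_a\cap\PLS$-complete.

\subsection{Overview of our results}

We answer both questions affirmatively, and obtain the complexity of strongly approximating perfect and proper equilibria along with them (Table~\ref{tab:results}).

\begin{table}[ht]
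\centering\small
\caption{Mixed equilibria in potential games. The first row combines \citet{ABFSTZ25} and \citet{APY26}. The other rows are Theorem~\ref{thm:complete} and Corollary~\ref{cor:congestion}.}
\label{tab:results}
\begin{tabular}{@{}lcc@{}}
\toprule
\textbf{Game class} & \textbf{Exact Nash} & \textbf{Near Nash, perfect, or proper}\\
\midrule
Potential of degree $2$ & $\CLS$-c & $\CLS$-c\\
Potential of degree $3$, two actions & $\FIXP\cap\PLS$-c & $\FIXP_a\cap\PLS$-c\\
Congestion games, quadratic delays & $\FIXP\cap\PLS$-c & $\FIXP_a\cap\PLS$-c\\
Concise potential games & $\FIXP\cap\PLS$-c & $\FIXP_a\cap\PLS$-c\\
\bottomrule
\end{tabular}
\end{table}

All of the hardness results come from one reduction. It takes an arbitrary three-player general-sum game and an arbitrary local search instance, and produces an identical-interest game. Every equilibrium of that game either contains a solution of the local search instance or contains an exact equilibrium of the three-player game. The new game has two actions per player and a potential of degree three. In view of the first row of the table, degree three is where the complexity changes, unless $\FIXP_a\cap\PLS=\CLS$.

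One case is not completely settled. \emph{Exact} perfect and proper equilibria are $\FIXP\cap\PLS$-hard by our reduction, and they are in $\PLS$, but we do not prove that they are in $\FIXP$.

\section{Preliminaries}

Players minimize costs throughout. A \emph{KKT point} of a differentiable function $F$ on a box $Y$ is a point $\vy\in Y$ with $\langle\nabla F(\vy),\vy'-\vy\rangle\ge0$ for all $\vy'\in Y$. An \emph{arithmetic circuit} has gates $+$ and $\times$ and rational constants. Repeated squaring is allowed.

\subsection{Game classes and equilibrium refinements}

In a \emph{potential game}, a unilateral deviation changes the deviator's cost by the same amount as it changes a common function $\Phi$. Following \citet{ABFSTZ25}, the game is \emph{concise} if the action sets are listed and the multilinear extension of $\Phi$ is given by a multilinear arithmetic circuit.

A \emph{cubic game} is an identical-interest game with two actions per player whose common cost is an explicitly given multilinear polynomial of degree at most three on $[0,1]^N$. Its Nash equilibria are exactly the KKT points of this polynomial. We let variables range over other rational intervals when convenient, since an affine rescaling preserves KKT points, degree, and multilinearity.

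Write $c_{ia}(\vx)$ for the expected cost of action $a$ of player $i$. A fully mixed profile $\vx$ is \emph{$\eps$-proper} if $c_{ia}(\vx)>c_{ib}(\vx)$ implies $\vx_i(a)\le\eps\,\vx_i(b)$. It is \emph{$\eps$-perfect} if the same hypothesis implies $\vx_i(a)\le\eps$. \emph{Proper} and \emph{perfect} equilibria are the limit points of such profiles as $\eps\to0$. Proper equilibria are perfect, and perfect equilibria are Nash. The \emph{strong approximation} problem asks, given $\delta>0$ in binary, for a rational point within $\ell_\infty$ distance $\delta$ of an equilibrium of the required kind.

\subsection{Search problems}
\label{sec:search}

As in \citet{ABFSTZ25}, a problem belongs to a class if it reduces to a complete problem of the class. We do not require that arbitrary proposed solutions be efficiently verifiable.

For $\PLS$~\citep{JPY88} we use the complete problem $\Iter$ (see \citealp{FGHS23}). The input is a Boolean circuit $S:\{0,1\}^n\to\{0,1\}^n$, with strings read as integers. Call $v$ \emph{active} if $S(v)>v$. The string $0$ is active, and the task is to find an active $v$ such that $S(v)$ is inactive. We assume that $S(0)$ is active, since otherwise $0$ is a solution.

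$\FIXP$ consists of the real-valued search problems that reduce to finding a Brouwer fixed point of a circuit over $\{+,-,\times,/,\max,\min\}$. $\FIXP_a$ consists of the discrete search problems that reduce to strongly approximating such a point. \citet{EY10} proved that exact Nash equilibrium in three-player normal-form games is $\FIXP$-complete, and that its strong approximation is $\FIXP_a$-complete. Their reductions between real-valued problems recover each output coordinate as a rational affine function of one solution coordinate.

Completeness for $\FIXP_a\cap\PLS$ is meant under ordinary polynomial-time many-one reductions. For $\FIXP\cap\PLS$ the decoder has to choose between two kinds of answers. We therefore let it first compare coordinates of the solution with rational thresholds. From the outcomes it computes, in polynomial time, either a rational answer or an affine map of the kind just described.

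\subsection{Infinitesimal parameters}

We say that a property holds \emph{for $1\gg\eps_1\gg\dots\gg\eps_k$} if it holds for all sufficiently small $\eps_1>0$, all $\eps_2>0$ that are sufficiently small given $\eps_1$, and so on. In this regime a nonzero polynomial has the sign of its dominant term. This is the term with the least exponent of $\eps_k$, with ties broken by the exponent of $\eps_{k-1}$, and so forth. In particular, the regime avoids any given semialgebraic set of measure zero. The next lemma is a multi-parameter form of the virtual infinitesimals of \citet{EHMS14}.

\begin{lemma}
\label{lem:inf}
Consider a first-order formula over the reals with free variables $\eps_1,\dots,\eps_k$, a constant number of quantifier blocks, and at most $N$ variables. Suppose that its atoms are sign conditions on at most $N$ polynomials, each given by an arithmetic circuit of size at most $N$. If the formula holds for $1\gg\eps_1\gg\dots\gg\eps_k$, then it holds at $\eps_i=2^{-2\Delta^i}$, where $\Delta=2^{p(N)}$ for a fixed polynomial $p$. These numbers have arithmetic circuits of polynomial size.
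\end{lemma}

\begin{proof}
The polynomials have degrees and coefficient bit lengths $2^{\mathrm{poly}(N)}$. By quantifier elimination~\citep[Theorem~14.16]{BPR06}, the formula is equivalent to a Boolean combination of sign conditions on integer polynomials in $\eps_1,\dots,\eps_k$, with degrees below $\Delta$ and coefficients below $2^\Delta$ in absolute value. Substitute $\eps_i=\eps^{\Delta^{i-1}}$. Distinct monomials become distinct powers of $\eps$, and the dominant one becomes the lowest power. At $\eps=2^{-2\Delta}$ that term outweighs all the others together. Thus every polynomial has the same sign as in the limiting regime. The circuits use repeated squaring.
\end{proof}

\section{Main results}

From an $\Iter$ instance $S$, Appendix~\ref{app:drain} defines a set of \emph{stuck} strings in $\{0,1\}^N$. They can be recognized in polynomial time, and a solution of $S$ can be read from each of them. Our constructions contain designated blocks of $N$ variables, called \emph{drains}. A drain \emph{reveals} if it is at $\ell_\infty$ distance less than $1/4$ from a stuck string. A point is \emph{quiet} if none of its drains reveals. Limits of quiet points are quiet.

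\subsection{Completeness for mixed equilibria}

\begin{theorem}
\label{thm:main}
Given a three-player normal-form game $\Gamma$ and an $\Iter$ instance $S$, one can construct in polynomial time a cubic game with designated drains and output players that has the following property. In every quiet Nash equilibrium, the probabilities chosen by the output players form an exact Nash equilibrium of $\Gamma$.
\end{theorem}

\begin{theorem}
\label{thm:complete}
The following hold for concise potential games, and also for cubic games.
\begin{enumerate}
\item Computing an exact Nash equilibrium is $\FIXP\cap\PLS$-complete.
\item Strongly approximating a Nash, perfect, or proper equilibrium is $\FIXP_a\cap\PLS$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of hardness]
An instance of a problem in the intersection yields both a game $\Gamma$ and an instance $S$, and it suffices to solve either one. Apply Theorem~\ref{thm:main}. Given an equilibrium, round each drain to a Boolean string. If some result is stuck, we have solved $S$. Otherwise the equilibrium is quiet, and the output players solve $\Gamma$.

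If $\Gamma$ is to be solved to accuracy $\delta$, ask for accuracy $\min\{\delta,1/8\}$ and decode in the same way. If no drain rounds to a stuck string, then the nearby exact equilibrium is quiet, because $1/4+1/8<1/2$. Hardness passes to the refinements because they are Nash equilibria.
\end{proof}

Membership is proved in Appendix~\ref{app:member}, as is the next corollary.

\begin{corollary}
\label{cor:congestion}
Theorem~\ref{thm:complete} also holds for congestion games with explicitly listed strategies whose delays are polynomials of degree at most two with nonnegative coefficients.
\end{corollary}

Theorem~\ref{thm:main} is the composition of Theorems~\ref{thm:simulate} and~\ref{thm:curve} below.

\subsection{Exact simulation of arithmetic circuits}

\begin{theorem}
\label{thm:simulate}
Given $S$ and an arithmetic circuit for a polynomial $F$ on a box, one can construct in polynomial time a cubic game whose variables are those of $F$ together with some new ones, including drains. Every equilibrium at which no new drain reveals restricts to a KKT point of $F$.
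\end{theorem}

A multilinear function has no strict local minimum in the interior of a box, so real numbers have to be stored at saddle points. The difficulty is that the game also has pure equilibria, and many other mixed ones. We arrange that all the unwanted equilibria reveal.

The first step is a quadratic potential on a drain, all of whose equilibria of low cost are stuck (Appendix~\ref{app:drain}). From it we build a \emph{ratchet}: a closed loop of potentials whose derivative along the loop is negative at every quiet equilibrium. This is possible because the global minimizers reveal on part of the loop. As far as quiet equilibria are concerned, a ratchet is a force that always pushes the same way around a circle.

Now consider $u_1u_2+u_2u_3+u_3u_1$ on $[-1,1]^3$. Its equilibria are a hexagon of edges of the cube and a nondegenerate saddle at the origin. A ratchet running around the hexagon leaves only the saddle. Near the origin the three players then behave as unconstrained variables, which can hold the value of a gate and its Lagrange multiplier. The proof is in Appendix~\ref{app:simulate}.

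\subsection{From general-sum games to KKT points}

\begin{theorem}
\label{thm:curve}
Given $\Gamma$ and $S$, one can construct in polynomial time an arithmetic circuit for a polynomial $F$ on a box, with two drains and some output coordinates that range over $[0,1]$. At every quiet KKT point of $F$, the output coordinates form an exact Nash equilibrium of $\Gamma$.
\end{theorem}

A generic homotopy gives a smooth algebraic curve, one of whose ends is known and whose other ends are near equilibria of $\Gamma$. We cannot put this curve on a grid, as is done for $\CLS$, because its features may be doubly exponentially small. It has at most exponentially many turning points, however, and we can recognize them algebraically. Between turning points, a linear function with the appropriate sign pushes forward along the curve. At each turning point that sign flips, and half a turn of a ratchet absorbs the resulting jump in potential.

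A double well then confines the KKT points to two copies of the curve, which we push in opposite directions. What remains lies near the unknown ends. A final minimization over a small box makes the output exact. The proof is in Appendix~\ref{app:curve}.

\section{Further related work}

\paragraph{Continuous local search}
\citet{FPT04} proved $\PLS$-completeness of pure equilibria in congestion games, and \citet{DP11} introduced $\CLS$ in part to capture the mixed problem. \citet{FGHS23} showed that $\CLS=\PPAD\cap\PLS$ by embedding one instance from each class in a single function. We follow their strategy of using the local search instance wherever a path conflicts with the potential. \citet{GHJMPRT24} gave a related combinatorial collapse, and \citet{HZ23} used local search to hide all stationary points of an unconstrained function.

$\CLS$-hardness was extended to identical-interest games with five-way interactions by \citet{BR21}, to quadratic programs by \citet{FGHS25}, and to polymatrix games by \citet{APY26}. These reductions work at singly exponential precision or with rational solutions. Our drain belongs to the line of $\PLS$ reductions that evaluate copies of a circuit in turn~\citep{Kre90}. The extra requirement here is to exclude all mixed equilibria of low cost.

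\paragraph{Equilibrium refinements}
For normal-form games, $\FIXP_a$-completeness is due to \citet{EHMS14} for perfect equilibria and to \citet{HL18} for proper equilibria. Our $\FIXP_a$ membership proof is an adaptation of their method. \citet{ZAFBS26} treat proper equilibria of extensive-form and polytope games.

\section{Conclusions and future research}

The equality $\CLS=\PPAD\cap\PLS$ has an algebraic counterpart: exact KKT points of cubic multilinear polynomials capture $\FIXP\cap\PLS$. Together with earlier work, this classifies the strong approximation of Nash, perfect, and proper equilibria for potentials of every degree. Two questions remain.

\begin{question}
Is computing an exact perfect or proper equilibrium of a concise potential game in $\FIXP$?
\end{question}

A positive answer would make these problems $\FIXP\cap\PLS$-complete. For perfect equilibria of general games, the question was raised by \citet{EHMS14}.

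\begin{question}
Would $\FIXP_a\cap\PLS=\CLS$ have an unexpected consequence?
\end{question}

By Theorem~\ref{thm:complete}, this equality holds if and only if strong approximation for cubic games reduces to the polymatrix case.

\begin{thebibliography}{99}
\small
\bibitem[Anagnostides et~al.(2025)]{ABFSTZ25}
I.~Anagnostides, M.-F. Balcan, K.~Fragkia, T.~Sandholm, E.~Tewolde, and B.~H. Zhang. The complexity of equilibrium refinements in potential games. arXiv:2511.03968, 2025.

\bibitem[Anagnostides et~al.(2026)]{APY26}
I.~Anagnostides, I.~Panageas, and J.~Yan. The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225, 2026.

\bibitem[Babichenko and Rubinstein(2021)]{BR21}
Y.~Babichenko and A.~Rubinstein. Settling the complexity of Nash equilibrium in congestion games. In \emph{STOC}, 2021.

\bibitem[Basu et~al.(2006)]{BPR06}
S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

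\bibitem[Berkowitz(1984)]{Ber84}
S.~J. Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Information Processing Letters}, 18, 1984.

\bibitem[Chow et~al.(1978)]{CMY78}
S.-N. Chow, J.~Mallet-Paret, and J.~A. Yorke. Finding zeroes of maps: homotopy methods that are constructive with probability one. \emph{Mathematics of Computation}, 32, 1978.

\bibitem[Daskalakis and Papadimitriou(2011)]{DP11}
C.~Daskalakis and C.~Papadimitriou. Continuous local search. In \emph{SODA}, 2011.

\bibitem[van~den Dries(1998)]{vdD98}
L.~van~den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem[Etessami et~al.(2014)]{EHMS14}
K.~Etessami, K.~A. Hansen, P.~B. Miltersen, and T.~B. S{\o}rensen. The complexity of approximating a trembling hand perfect equilibrium of a multi-player game in strategic form. In \emph{SAGT}, 2014.

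\bibitem[Etessami and Yannakakis(2010)]{EY10}
K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM Journal on Computing}, 39, 2010.

\bibitem[Fabrikant et~al.(2004)]{FPT04}
A.~Fabrikant, C.~Papadimitriou, and K.~Talwar. The complexity of pure Nash equilibria. In \emph{STOC}, 2004.

\bibitem[Fearnley et~al.(2023)]{FGHS23}
J.~Fearnley, P.~W. Goldberg, A.~Hollender, and R.~Savani. The complexity of gradient descent: $\CLS=\PPAD\cap\PLS$. \emph{Journal of the ACM}, 70, 2023.

\bibitem[Fearnley et~al.(2025)]{FGHS25}
J.~Fearnley, P.~W. Goldberg, A.~Hollender, and R.~Savani. The complexity of computing KKT solutions of quadratic programs. \emph{Journal of the ACM}, 2025.

\bibitem[G\"o\"os et~al.(2024)]{GHJMPRT24}
M.~G\"o\"os, A.~Hollender, S.~Jain, G.~Maystre, W.~Pires, R.~Robere, and R.~Tao. Further collapses in TFNP. \emph{SIAM Journal on Computing}, 53, 2024.

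\bibitem[Guillemin and Pollack(1974)]{GP74}
V.~Guillemin and A.~Pollack. \emph{Differential Topology}. Prentice-Hall, 1974.

\bibitem[Hansen and Lund(2018)]{HL18}
K.~A. Hansen and T.~B. Lund. Computational complexity of proper equilibrium. In \emph{EC}, 2018.

\bibitem[Hollender and Zampetakis(2023)]{HZ23}
A.~Hollender and M.~Zampetakis. The computational complexity of finding stationary points in non-convex optimization. In \emph{COLT}, 2023.

\bibitem[Johnson et~al.(1988)]{JPY88}
D.~S. Johnson, C.~H. Papadimitriou, and M.~Yannakakis. How easy is local search? \emph{Journal of Computer and System Sciences}, 37, 1988.

\bibitem[Krentel(1990)]{Kre90}
M.~W. Krentel. On finding and verifying locally optimal solutions. \emph{SIAM Journal on Computing}, 19, 1990.

\bibitem[Kurdyka(1998)]{Kur98}
K.~Kurdyka. On gradients of functions definable in o-minimal structures. \emph{Annales de l'Institut Fourier}, 48, 1998.

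\bibitem[Monderer and Shapley(1996)]{MS96}
D.~Monderer and L.~S. Shapley. Potential games. \emph{Games and Economic Behavior}, 14, 1996.

\bibitem[Myerson(1978)]{Mye78}
R.~B. Myerson. Refinements of the Nash equilibrium concept. \emph{International Journal of Game Theory}, 7, 1978.

\bibitem[Rosenthal(1973)]{Ros73}
R.~W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{International Journal of Game Theory}, 2, 1973.

\bibitem[Selten(1975)]{Sel75}
R.~Selten. Reexamination of the perfectness concept for equilibrium points in extensive games. \emph{International Journal of Game Theory}, 4, 1975.

\bibitem[Zhang et~al.(2026)]{ZAFBS26}
B.~H. Zhang, I.~Anagnostides, K.~Fragkia, M.-F. Balcan, and T.~Sandholm. The complexity of proper equilibrium in extensive-form and polytope games. arXiv:2602.10096, 2026.
\end{thebibliography}

\appendix

\section{A quadratic potential whose low equilibria solve local search}
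\label{app:drain}

This section defines the stuck strings and proves the following.

\begin{lemma}
\label{lem:drain}
From $S$ one can compute in polynomial time a multilinear polynomial $E$ of degree two on $[0,1]^N$, a string $\vq\in\{0,1\}^N$, and an integer $B\ge1$ with the following properties. Let $D(\vx)=\|\vx-\vq\|_1$, which is affine on the cube.
\begin{enumerate}
\item $E\ge-7/4$ on the cube, and $E(\vq)\le-5/4$.
\item If $0\le t\le1/(16B)$ and $\vx$ is a KKT point of $E+tD$ with $E(\vx)\le0$, then $\vx$ is a stuck string.
\end{enumerate}
\end{lemma}

\subsection{Construction}

A \emph{stage} is a Boolean circuit with $m$ gates of fan-in at most two, listed in topological order. The first $n$ gates hold an input $v$, and later gates compute the bits of $S(v)$. The last gate, the \emph{flag}, tests whether $S(v)>v$.

Place five stages on a ring of \emph{cells} indexed modulo $5m$, with stage $j$ in cells $(j-1)m+1,\dots,jm$. The input gates of stage $j+1$ copy the bits of $S(v)$ computed in stage $j$. Each cell then reads at most two of the $2m-1$ cells before it.

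A cell has one Boolean variable for each assignment of values to the cells it reads. In a flag cell we keep only the assignments that make the flag equal to $1$. Each variable determines a value for its own cell. Two variables \emph{conflict} if the cell of the first reads the cell of the second, and the assignment of the first disagrees with the value of the second.

Let $N$ be the number of variables, let $L_k$ be the sum of the at most four variables of cell $k$, and let $L=\sum_kL_k$. Define
\[
\Pen=100m\Big[\sum_kL_k(L_k-1)+(L-2m)(L-2m-1)\Big]+\sum_kL_k(1-L_{k+1})-1+\!\!\sum_{\{x,x'\}\text{ conflict}}\!\!xx'.
\]
On Boolean strings the bracket is a nonnegative integer, and $\Pen>0$ if the bracket is positive. If the bracket vanishes, every cell is \emph{live} ($L_k=1$) or \emph{dead} ($L_k=0$), and $\sum_kL_k(1-L_{k+1})\ge1$ counts the arcs of live cells. So $\Pen$ is a nonnegative integer. It vanishes exactly when the live cells form one arc of length $2m$ or $2m+1$, every $L_k$ is at most $1$, and no two conflicting variables equal $1$. We call such strings \emph{valid}. The first cell of the arc is its \emph{tail} and the last is its \emph{head}.

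Let $v_j$ be the number encoded by the input cells of stage $j$, with dead cells contributing zero. It is a linear function of the variables. Define
\[
V=-2m\sum_{j=1}^5v_j\,\big(L_{jm}-L_{(j+1)m}\big)-2\sum_k(k\bmod m)\,L_k(1-L_{k+1})+L .
\]
Consider a valid string with head $jm+r$, where $0\le r<m$. All of stage $j$ is live, so $v_j$ is active. The flags of stages $j-1$ and $j$ are live, and those of stages $j+1$ and $j+2$ are dead. Also $v_{j\pm2}=0$. Hence
\begin{equation}
\label{eq:V}
V=-2m\,v_j-2r+L .
\end{equation}

We now define the \emph{forward flip} of a valid string. If $L=2m+1$, it kills the tail. If $L=2m$, it turns on the variable of the cell after the head that agrees with the cells it reads, all of which are live. This variable exists unless $r=m-1$ and $v_{j+1}=S(v_j)$ is inactive. In that case we call the string \emph{stuck}, and $v_j$ solves $S$.

A forward flip preserves validity. By \eqref{eq:V} it lowers $V$ by exactly $1$, except when it makes a flag live. In that case $V$ changes by $-2m(v_{j+1}-v_j)+2(m-1)+1\le-1$. Two valid strings that differ in one variable differ at the head or the tail of the longer arc, so one is the forward flip of the other. We have shown:
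\begin{itemize}
\item[($*$)] At a valid string, the forward flip lowers $V$ by at least $1$, and every other flip that preserves validity raises $V$ by at least $1$.
\end{itemize}

Let $\vq$ be the valid string in which stages $1$ and $2$ are live, with inputs $0$ and $S(0)$. Make $\Pen$ and $V$ multilinear by replacing each $x^2$ with $x$. Their values on $[0,1]^N$ are then expectations under product distributions. Let $B\ge1$ be an integer bound on $|V|$, and put
\[
\omega=\frac1{8NB},\qquad M=\frac{10B}{\omega^N},\qquad E=\frac{M\Pen+V}{4B}-\frac32 .
\]
All these numbers have polynomially many bits.

\subsection{Proof of Lemma~\ref{lem:drain}}

The first item is immediate. For the second, $\vx$ is an equilibrium for the cost $M\Pen+V+t'D$ with $t'=4Bt\le1/4$, and $M\Pen(\vx)\le7B$. Call an action \emph{heavy} if $\vx$ gives it probability at least $\omega$. Every player has a heavy action.

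\emph{A string is valid if one player uses an action of positive probability and all others use heavy actions.} Suppose not. Conditioned on that player's action, the expectation of $M\Pen$ is at least $M\omega^{N-1}=10B/\omega$. Conditioned on a heavy action of the same player, it is at most $7B/\omega$. The remaining terms of the cost differ by at most $3B<3B/\omega$. So the first action is not a best response, a contradiction.

Among the strings of heavy actions, choose $\va$ with the largest $V$. Let $i$ be the player who makes its forward flip, if there is one. By ($*$), each player $j\ne i$ has $a_j$ as its only heavy action. We claim that each such player is pure. Suppose that $j\neq i$ is not.

If $i$ exists and has two heavy actions, the four strings obtained from $\va$ by flipping any subset of $\{i,j\}$ are valid. The one with the largest $V$ has two valid flips that do not raise $V$, contrary to ($*$).

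Otherwise $\va$ is the only string of heavy actions. Relabel actions so that $\va=\bm0$. Then $x_k<\omega$ for all $k$, and $\Pen(\ve_k)=0$ whenever $x_k>0$, in particular for $k=j$. Since $\Pen$ is quadratic and $\Pen(\bm 0)=0$,
\[
\partial_j\Pen(\vx)=\sum_{k\ne j}x_k\Pen(\ve_j+\ve_k)\ge0 .
\]
By ($*$), $\partial_jV(\vx)\ge(1-N\omega)-2BN\omega\ge5/8$, whereas $|t'\partial_jD|\le1/4$. So $x_j=0$, a contradiction. This proves the claim.

If $i$ exists, then $a_i$ has positive probability and so is a best response to $\va_{-i}$. But the forward flip lowers the cost by at least $3/4$. Therefore $\va$ is stuck and $\vx=\va$. \qed

\section{Ratchets and the simulation of arithmetic circuits}
\label{app:simulate}

\subsection{A two-parameter family of potentials}

Let $K$ be an integer larger than every $|\partial_jE|$ on the cube. Write $\theta=(\rho,\vx)$, where $\rho\in[0,1]$ and $\vx$ is a drain, and define
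\[
R_{\alpha,\beta}(\theta)=\rho\,(E(\vx)+\alpha)+\beta D(\vx).
\]

\begin{lemma}
\label{lem:R}
Let $\alpha\ge0$ and $\beta>0$, and let $\theta$ be a quiet KKT point of $R_{\alpha,\beta}$.
\begin{enumerate}
\item[(a)] If $\alpha>7/4$, then $\rho=0$ and $D(\vx)=0$.
\item[(b)] If $\alpha<5/4$ and $\beta\ge K$, then $\rho=1$ and $D(\vx)=0$.
\item[(c)] In all cases, $\rho\le16B\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $E+\alpha>0$ forces $\rho=0$, and then $\vx$ minimizes $D$. In (b), the term $\beta D$ forces $\vx=\vq$, and then $E(\vq)+\alpha<0$ forces $\rho=1$. For (c), suppose that $\rho>16B\beta$. As $\rho>0$, we have $E(\vx)\le-\alpha\le0$. Also $\vx$ is a KKT point of $E+(\beta/\rho)D$. By Lemma~\ref{lem:drain}, $\vx$ is stuck, so $\theta$ is not quiet.
\end{proof}

We run this family around two loops. The first is smooth and will be used in Appendix~\ref{app:curve}.

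\begin{lemma}[Circle ratchet]
\label{lem:circle}
There are an absolute constant $\mu_0>0$ and a polynomial $W(c,s,\theta)$, computable in polynomial time, with the following property. If $\theta$ is a quiet KKT point of $W(\cos\varphi,\sin\varphi,\cdot)$, then $\partial_\varphi W(\cos\varphi,\sin\varphi,\theta)\le-\mu_0$.
\end{lemma}

\begin{proof}
Let $I=(2\pi/3,5\pi/6)$. Fix a rational polynomial $\gamma(c,s)$ whose derivative along the circle is at most $1/2$ everywhere and at most $-2\mu_0$ outside $I$, for some $\mu_0\in(0,1/4]$. It exists because trigonometric polynomials are dense among periodic $C^1$ functions, and it does not depend on $S$. Choose $k=O(\log(BK))$ with $(10/9)^k\ge K$ and $32B(8/9)^k\le\mu_0$. Put
\[
\alpha=2(1+c),\qquad\beta=\big((8+4s)/9\big)^k,\qquad W=R_{\alpha,\beta}+\gamma .
\]
Then $\partial_\varphi W=-2s\rho+c\,\beta'(s)D+\partial_\varphi\gamma$, and $\beta'>0$ on the circle.

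If $c\ge0$, the first two terms vanish by Lemma~\ref{lem:R}(a). If $c<0$, the second term is nonpositive. The first is then nonpositive when $s\ge0$, and at most $32B(8/9)^k\le\mu_0$ when $s<0$, by (c). This proves the claim outside $I$. On $I$ we have $c\le-1/2$ and $s\ge1/2$. There (b) gives $\partial_\varphi W\le-1+1/2$.
\end{proof}

\subsection{Isolating a saddle point}

The second loop keeps the potential multilinear and cubic. For $\vu\in[-1,1]^3$, let
\[
Q=u_1u_2+u_2u_3+u_3u_1,\qquad p_1=\frac{1+u_1}2,\quad p_2=\frac{1-u_2}2,\quad p_3=\frac{1+u_3}2 .
\]
The \emph{hexagon} consists of the six edges of the cube that avoid $\pm(1,1,1)$. On it $Q=-1$. In the coordinates $p_1p_2p_3$, we orient it as
\[
000\to100\to110\to111\to011\to001\to000 .
\]
Put $\zeta=1/(2000BK)$ and
\[
\alpha=p_1+1-p_3,\qquad\beta=\zeta+2Kp_2,\qquad\gamma=\frac{-p_1-p_2+p_3+2p_2p_3-4p_1p_3}{12}.
\]
Thus $\alpha\ge0$ and $\beta>0$ on the whole cube. Let $\Omega=\alpha\rho+\beta D(\vx)+\gamma$. Choose a rational $\nu>0$ of polynomial size with $\nu(|\Omega|+\|\nabla_{\vu}\Omega\|_\infty+1)\le\zeta$ everywhere. With one more variable $\sigma\in[0,1]$, define
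\[
\Sigma(\vu,\sigma,\theta)=(1+\sigma)\,Q(\vu)+\frac\sigma2+\nu\big(\rho E(\vx)+\sigma\,\Omega(\vu,\theta)\big).
\]
Since $\alpha$ and $\beta$ are affine, $\Sigma$ is multilinear of degree three.

\begin{lemma}
\label{lem:saddle}
Let $\|\vg\|_\infty\le\nu/100$. Every quiet KKT point of $\Sigma+\langle\vg,\vu\rangle$ has $\sigma=0$ and $\vu\in(-1,1)^3$.
\end{lemma}

\begin{proof}
Evaluate $\vg'=(\vg+\nu\sigma\nabla_{\vu}\Omega)/(1+\sigma)$ at the given point. Then $\|\vg'\|_\infty\le\zeta$, and $\vu$ is a KKT point of $Q+\langle\vg',\cdot\rangle$. Write $\{i,j,k\}=\{1,2,3\}$. An interior coordinate $u_i$ satisfies $u_j+u_k=-g'_i$.

If all three coordinates are interior, then $\|\vu\|_\infty\le3\zeta/2$. So $\partial_\sigma\Sigma=Q+1/2+\nu\Omega>0$ and $\sigma=0$, as required. We rule out the other cases.

If exactly $u_i$ and $u_j$ are interior, both are within $\zeta$ of $-u_k$, so $\vu$ is within $\zeta$ of a vertex of the hexagon. If only $u_i$ is interior, then $u_j=-u_k$ and $\vu$ is on the hexagon. If no coordinate is interior, $\vu$ is again on the hexagon, because $\pm(1,1,1)$ are not KKT points. In each case $\partial_\sigma\Sigma<0$. Hence $\sigma=1$, and $\theta$ is a quiet KKT point of $R_{\alpha,\beta}$.

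Consider an edge of the hexagon within $\ell_\infty$ distance $\zeta$ of $\vu$. The table bounds the derivatives at $\vu$ in the direction of this edge, in the coordinates $p$. The entries for $\gamma$ are accurate to within $\zeta$.
\begin{center}
\begin{tabular}{@{}cllr@{}}
\toprule
Edge & Derivative of $\alpha\rho+\beta D$ & Reason (Lemma~\ref{lem:R}) & Derivative of $\gamma$\\
\midrule
$000\to100$ & $\rho\le1/50$ & (c), as $\beta\le2K\zeta$ & $-1/12$\\
$100\to110$ & $2KD=0$ & (a), as $\alpha\ge2-\zeta$ & $-1/12$\\
$110\to111$ & $-\rho\le0$ & & $-1/12$\\
$111\to011$ & $-\rho=-1$ & (b), as $\alpha\le1+\zeta$, $\beta\ge K$ & $5/12$\\
$011\to001$ & $-2KD\le0$ & & $-1/12$\\
$001\to000$ & $\rho\le1/50$ & (c), as $\beta\le2K\zeta$ & $-1/12$\\
\bottomrule
\end{tabular}
\end{center}
In every row the derivative of $\Omega$ is at most $-1/24$, or $-1/48$ in the coordinates $\vu$. So if the edge moves $u_i$ in direction $d\in\{\pm1\}$, then
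\begin{equation}
\label{eq:push}
d\,g'_i\le\tfrac12\big(\nu/100-\nu/48\big)<0 .
\end{equation}

If $\vu$ is on the hexagon, take an edge that contains $\vu$ and does not end at $\vu$. Moving forward along it is feasible and leaves $Q$ unchanged, so \eqref{eq:push} contradicts the KKT conditions.

If exactly two coordinates are interior, take the edge that enters the nearby vertex. It moves one of the interior coordinates, say $u_i$, in the direction $d=-u_k$. Then $d\,g'_i=-d(u_j+u_k)=1-d\,u_j>0$, which also contradicts \eqref{eq:push}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simulate}}

Rescale the variables $\vz$ of $F$ to $[0,1]$. By inserting additions of zero, we may assume that the two inputs of each gate are distinct gates.

We first make all coefficients small. For a rational $\chi>0$, replace each gate by a numerator $A$ and a denominator $A'$ as follows, where subscripts refer to the two inputs of the gate:
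\[
(A,A')=\chi\cdot
\begin{cases}
(z_i,\,1)&\text{for an input }z_i,\\
(c,\,1)/(1+|c|)&\text{for a constant }c,\\
(A_1A_2'+A_2A_1',\,A_1'A_2')&\text{for a sum},\\
(A_1A_2,\,A_1'A_2')&\text{for a product}.
\end{cases}
\]
By induction, $A'$ is a positive constant and $A/A'$ is the value of the gate. We obtain a program $y_j=g_j(\vz,y_1,\dots,y_{j-1})$, $j=1,\dots,J$, whose last value $y_J(\vz)$ is a positive multiple of $F(\vz)$. Each $g_j$ is multilinear of degree at most two, and the absolute values of its coefficients sum to at most $2\chi$. The length $J$ does not depend on $\chi$. Take $\chi=\nu/(1200J)$.

For each $j$ create a separate copy $\Sigma_j$ of $\Sigma$. In terms of the variables $\vu$ of that copy, set
\[
\lambda_j=u_2+u_3,\qquad y_j=u_1+\lambda_j/4,\qquad\kappa_j=u_2-u_3 .
\]
This is an invertible linear change of variables, and $Q(\vu)=\lambda_jy_j-\kappa_j^2/4$. The cost of the game is
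\[
\Phi=\sum_j\Sigma_j+\chi y_J-\sum_j\lambda_j\,g_j(\vz,y_1,\dots,y_{j-1}).
\]
The factors of each term in the last sum involve disjoint sets of players, so $\Phi$ is multilinear and cubic.

Since $|\lambda_j|\le2$ and $|y_j|\le3/2$, the terms outside $\sum_j\Sigma_j$ have derivative at most $12J\chi=\nu/100$ in absolute value with respect to any $u$-variable. So at an equilibrium where no new drain reveals, Lemma~\ref{lem:saddle} applies to every copy. Each has $\sigma=0$ and $\vu$ interior. It follows that the Lagrangian
\[
\mathcal L(\vz,\vy,\bm\lambda)=\chi y_J+\sum_j\lambda_j(y_j-g_j)
\]
is stationary in $\vy$ and $\bm\lambda$, and that $\nabla_{\vz}\Phi=\nabla_{\vz}\mathcal L$.

Stationarity in $\bm\lambda$ says that $\vy=\vy(\vz)$ is the true run of the program. Differentiate the identity $\mathcal L(\vz',\vy(\vz'),\bm\lambda)=\chi y_J(\vz')$ at $\vz'=\vz$ and use stationarity in $\vy$. This gives $\nabla_{\vz}\Phi=\chi\nabla y_J(\vz)$, a positive multiple of $\nabla F(\vz)$. Hence $\vz$ is a KKT point of $F$. \qed

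\section{Following a homotopy with a potential}
\label{app:curve}

We prove two general lemmas and then Theorem~\ref{thm:curve}. We use the standard facts of semialgebraic geometry on choice, $C^1$ cell decomposition, and dimension~\citep{vdD98}.

\subsection{Confining KKT points to the ends of a curve}

Let $Y\subset\R^d$ be a box with a distinguished coordinate $t\in[0,1]$. Let $\vh:\R^d\to\R^{d-1}$ be polynomial, and let $C=\{\vy\in Y:\vh(\vy)=\bm0\}$. Assume the following.
\begin{enumerate}
\item[(i)] On $C$, the Jacobian $J_{\vh}$ has rank $d-1$, and all coordinates other than $t$ are interior.
\item[(ii)] $\tau$ is a continuous nonvanishing vector field on $C$ with $J_{\vh}\tau=\bm0$. The only point of $C$ with $t=0$ is $\vy_0$, and $\partial_\tau t>0$ there.
\item[(iii)] $T_+$ and $T_-$ are polynomials such that $\pm\partial_\tau T_\pm(\vy,\theta)<0$ whenever $\vy\in C$ and $\theta$ is a quiet KKT point of $T_\pm(\vy,\cdot)$.
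\end{enumerate}
Give $T_+$ and $T_-$ separate variables $\theta_+$ and $\theta_-$, and add variables $w,w'\in[0,1]$. Define
\begin{gather*}
F_0=w\|\vh(\vy)\|^2+\delta\Psi,\qquad k=1+w'(t/t_0-1),\\
\Psi=w(1-w)(k+\eps_1T_-)-\frac w2+\eps_2wT_++\eps_3\big(\|\vy-\vy_0\|^2+w'(t-t_0)\big).
\end{gather*}
Informally, $w=1$ carries a copy of $C$ that is pushed forward, and interior $w$ carries a copy that is pushed backward. At $w=0$ the point $\vy$ is pulled to $\vy_0$. The factor $k$ makes the last two cancel near $\vy_0$.

\begin{lemma}
\label{lem:strands}
Let $O$ be an open set containing $C\cap\{t=1\}$. For $1\gg t_0\gg\eps_1\gg\eps_2\gg\eps_3\gg\delta$, every quiet KKT point of $F_0$ has $\vy\in O$.
\end{lemma}

\begin{proof}
By compactness, (iii) holds with some margin $2\mu>0$. For small $t_0$, the set $C\cap\{t\le t_0\}$ is so close to $\vy_0$ that
\begin{equation}
\label{eq:start}
\partial_\tau t>0\quad\text{and}\quad\partial_\tau\big(\|\vy-\vy_0\|^2+t\big)>0\qquad\text{on }C\cap\{t\le t_0\}.
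\end{equation}
Fix such a $t_0$ and small $\eps_1\gg\eps_2\gg\eps_3$. Consider a convergent sequence of quiet KKT points with $\delta\to0$. It suffices to show that the limit $\vy^*$ of $\vy$ lies in $C\cap\{t=1\}$. We pass to subsequences freely.

The coefficient of $w'$ in $\Psi$ is a positive multiple of $t-t_0$. So $w'=1$ if $t<t_0$ and $w'=0$ if $t>t_0$, which gives $k=\min\{1,t/t_0\}$. Also
\begin{equation}
\label{eq:w}
\frac{\partial_wF_0}\delta=\frac{\|\vh\|^2}\delta+(1-2w)k-\frac12+e,
\end{equation}
where $e=(1-2w)\eps_1T_-+\eps_2T_+$ satisfies $|e|\le1/8$.

Suppose that $w=0$. Then $\vy$ minimizes the convex function $\|\vy-\vy_0\|^2+w't$, so $\vy=\vy_0$. Thus $\vh=\bm0$ and $k=0$, and \eqref{eq:w} is negative, a contradiction. Hence $w>0$ and \eqref{eq:w} is nonpositive. It follows that $\|\vh\|^2\le2\delta$ and $\vy^*\in C$.

Assume for contradiction that $t^*<1$. By (i), we can choose $\tau_\delta\in\ker J_{\vh}(\vy)$ converging to $\tau(\vy^*)$. Write $\partial$ for the derivative along $\tau_\delta$. Then $\partial\|\vh\|^2=0$, so $\partial F_0=\delta\,\partial\Psi$. For small $\delta$ the direction $\tau_\delta$ is feasible, and $-\tau_\delta$ is feasible when $t>0$.

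\emph{Case 1: $w=1$.} Here $\theta_+$ is a quiet KKT point of $T_+(\vy,\cdot)$, and the same holds in the limit. So $\partial T_+\le-\mu$ for small $\delta$. Then $\partial\Psi\le-\eps_2\mu+O(\eps_3)<0$, a contradiction.

\emph{Case 2: $0<w<1$, and either $w\ge1/2$ or $t=0$.} Now \eqref{eq:w} vanishes and $(1-2w)k\le0$, so $\|\vh\|^2\ge3\delta/8$. By the implicit function theorem, there is $\vy^\circ\in C$ with $\|\vy^\circ-\vy\|=O(\|\vh\|)=O(\sqrt\delta)$. If $\vy^*=\vy_0$, then (ii) lets us choose $\vy^\circ$ with the same $t$ as $\vy$. In particular $\vy^\circ=\vy_0$ when $t=0$. The direction $\vv=\vy^\circ-\vy$ is feasible, and
\[
\partial_{\vv}\|\vh\|^2=-2\|\vh\|^2+O(\delta^{3/2}).
\]
The terms of $\Psi$ with a factor $w$ contribute $w\cdot O(\sqrt\delta)$ to $\partial_{\vv}\Psi$. The last term of $\Psi$ contributes $w\cdot O(\sqrt\delta)$ if $w\ge1/2$, and a nonpositive amount if $t=0$. Therefore $\partial_{\vv}F_0\le w\big(-3\delta/4+O(\delta^{3/2})\big)<0$, a contradiction.

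\emph{Case 3: $0<w<1/2$ and $t>0$.} Here $\theta_-$ is a quiet KKT point of $T_-(\vy,\cdot)$, so $\partial T_-\ge\mu$ for small $\delta$. By \eqref{eq:start} we have $w'\,\partial t\ge0$, and hence $\partial k\ge0$. Since $\eps_2\ll\eps_1$,
\[
\partial\Psi\ge\frac{w\eps_1\mu}4+\eps_3\,\partial\big(\|\vy-\vy_0\|^2+w't\big).
\]
If $w\ge1/8$, the right side is positive because $\eps_3\ll\eps_1$. If $w<1/8$, the vanishing of \eqref{eq:w} gives $k\le5/6$. Then $t<t_0$ and $w'=1$, and the right side is positive by \eqref{eq:start}. In both cases $-\tau_\delta$ is a feasible descent direction, a contradiction.
\end{proof}

\subsection{From near solutions to exact solutions}

\begin{lemma}
\label{lem:polish}
Let $P:\R^n\to[0,\infty)$ be $C^1$ and semialgebraic, with $P(\vz^*)=0$. For every sufficiently small $\kappa>0$ there is $\eps>0$ with the following property. If $\|\vz-\vz^*\|_\infty<\eps$, then every KKT point of $P$ on $\vz+[-\kappa,\kappa]^n$ is a zero of $P$.
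\end{lemma}

\begin{proof}
By the {\L}ojasiewicz gradient inequality for $C^1$ semialgebraic functions~\citep{Kur98}, there are $c>0$ and a rational $e\in(0,1]$ such that $f=P^e$ satisfies $\|\nabla f\|_1\ge c$ at all points near $\vz^*$ where $P>0$.

Suppose that the lemma fails. The set of $\kappa$ for which it fails is semialgebraic, so it contains an interval $(0,\kappa_0)$. Choose semialgebraic maps $\vz(\kappa,\eps)$ and $\vxi(\kappa,\eps)$ such that $\|\vz-\vz^*\|_\infty<\eps$ and $\vxi$ is a KKT point on $\vz+[-\kappa,\kappa]^n$ with $P(\vxi)>0$.

After decreasing $\kappa_0$, cell decomposition gives a region $\{0<\kappa<\kappa_0,\ 0<\eps<\eps_0(\kappa)\}$, with $\eps_0$ continuous and positive, on which the following hold. Both maps are $C^1$, the gradient inequality applies at $\vxi$, and the signs of all $\partial_if(\vxi)$ and all $|\partial_\kappa z_i|-1/2$ are constant.

For $0<\kappa_1<\kappa_2<\kappa_0$, the region contains the segment $[\kappa_1,\kappa_2]\times\{\eps\}$ for all small $\eps$. Along this segment $z_i$ varies by at most $2\eps$. Hence $|\partial_\kappa z_i|<1/2$ throughout the region.

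If $\partial_if(\vxi)\ne0$, the KKT conditions give $\xi_i=z_i-\kappa\operatorname{sign}\partial_if(\vxi)$. Consequently
\[
\partial_\kappa f(\vxi)=\sum_i\partial_if(\vxi)\big(\partial_\kappa z_i-\operatorname{sign}\partial_if(\vxi)\big)\le-\frac c2 .
\]
So $f(\vxi(\kappa_1,\eps))\ge c(\kappa_2-\kappa_1)/2$ for all small $\eps$. But $\vxi(\kappa_1,\eps)$ is within $\kappa_1+\eps$ of $\vz^*$. Letting $\eps\to0$ and then $\kappa_1\to0$ contradicts the continuity of $f$ at $\vz^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curve}}

We first write the equilibrium conditions of $\Gamma$ on a cube. The construction then uses parameters in the order
\begin{equation}
\label{eq:order}
1\gg a_1\gg\dots\gg a_n\gg\kappa\gg\eps\gg b_0\gg\dots\gg b_n\gg\eta\gg t_0\gg\eps_1\gg\eps_2\gg\eps_3\gg\delta\gg\delta'.
\end{equation}

\paragraph{Step 1: a variational inequality}
We may assume that each player of $\Gamma$ has at least two actions. Use a variable $x_{ia}\in[0,1]$ for each action and a variable $v_i\in[0,1]$ for each player, and call the whole vector $\vz\in[0,1]^n$. By scaling and adding a constant, arrange that the polynomials $c_{ia}(\vx)$ take values in $[1/3,2/3]$ on the entire cube. Let $G$ have component $c_{ia}(\vx)-v_i$ at $x_{ia}$, and component $\sum_ax_{ia}-1$ at $v_i$. Call $\vz\in[0,1]^n$ a \emph{solution} if
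\begin{equation}
\label{eq:VI}
z_jG_j(\vz)\le0\quad\text{and}\quad(z_j-1)G_j(\vz)\le0\qquad\text{for all }j .
\end{equation}

At a solution, $v_i=0$ would force all $x_{ia}=0$, and then $v_i=1$. Likewise $v_i=1$ would force all $x_{ia}=1$, and then $v_i=0$. So $v_i$ is interior and $\sum_ax_{ia}=1$. If $x_{ia}>0$ and $b\ne a$, then $x_{ib}<1$, so $c_{ia}\le v_i\le c_{ib}$. Thus $\vx$ is a Nash equilibrium of $\Gamma$.

Let $g_1,\dots,g_{2n}$ be the polynomials on the left sides of \eqref{eq:VI}. The function
\[
P(\vxi)=\operatorname{dist}(\vxi,[0,1]^n)^2+\sum_j\max\{g_j(\vxi),0\}^2
\]
is $C^1$ and semialgebraic, and its zeros are exactly the solutions.

\paragraph{Step 2: the curve}
We use a generic homotopy in the manner of \citet{CMY78}. Let
\[
\Theta_j(\vz,t')=z_j+t'z_j(1-z_j)G_j(\vz).
\]
By Sard's theorem, the critical values of $\Theta:\R^{n+1}\to\R^n$ form a semialgebraic set of measure zero. So $\va=(a_1,\dots,a_n)$ is a regular value, and $\Theta=\va$ defines a smooth curve. No point of the curve has $z_j\in\{0,1\}$.

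Let $Z^*$ be the set of limit points of $\vz\in[0,1]^n$ along this curve as $t'\to+\infty$. It is finite, because the frontier of a semialgebraic curve is finite; apply this in the coordinates $(\vz,1/t')$. On the curve,
\[
G_j(\vz)=\frac{a_j-z_j}{t'z_j(1-z_j)} .
\]
So at a point of $Z^*$ we have $G_j=0$ if $0<z_j<1$, $G_j\ge0$ if $z_j=0$, and $G_j\le0$ if $z_j=1$. Every point of $Z^*$ is therefore a solution.

Apply Lemma~\ref{lem:polish} at each point of $Z^*$. For small $\kappa$ we get an open set $U\supseteq Z^*$ such that
\begin{equation}
\label{eq:U}
\text{if }\vz\in U,\text{ then every KKT point of }P\text{ on }\vz+[-\kappa,\kappa]^n\text{ is a solution.}
\end{equation}

Let $H(\vz,t)=\eps\big(\Theta(\vz,t/\eps)-\va\big)$, which is a polynomial in $\vz$, $t$, $\va$, and $\eps$. Let $C_0$ be its zero set in $[0,1]^{n+1}$. For small $\eps$, every point of $C_0$ with $t=1$ has $\vz\in U$. The only point with $t=0$ is $(\va,0)$.

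Let $\tau$ be the vector of signed maximal minors of the Jacobian of $H$, with $t$-component $\det(\partial H/\partial\vz)$. It is a nonvanishing tangent field on $C_0$, and its $t$-component at $(\va,0)$ is $\eps^n>0$. We write $\dot f=\langle\nabla f,\tau\rangle$.

\paragraph{Step 3: pushing along the curve}
Let $f=b_0t+\sum_jb_jz_j$. Almost every linear function restricts to a Morse function on a given submanifold~\citep[Section~1.7]{GP74}. So in the regime \eqref{eq:order}, $\dot f$ and $\ddot f$ have no common zero on $C_0$. Also $\dot f(\va,0)>0$, because $b_0$ dominates the other coefficients. Since all $b_j$ are small, we have $|f|\le\mu_0/2$ and $|\dot f|,|\ddot f|\le1/2$ on $C_0$.

Put $g=t\ddot f$. The vector $(\dot f,-\eta g)$ does not vanish on $C_0$. Write it as
\[
(\dot f,-\eta g)=r\,(c,s),\qquad(c,s)=(\cos\varphi,\sin\varphi),\qquad0<r<1 .
\]
The angle $\varphi$, defined locally, is a variant of the Pr\"ufer angle of Sturm--Liouville theory. We add $c$, $s$, and $r$ as coordinates. Let
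\[
\vy=(\vz,t,c,s,r)\in Y=[0,1]^{n+1}\times[-2,2]^2\times[0,1],\qquad
\vh=\big(H,\ rc-\dot f,\ rs+\eta g,\ c^2+s^2-1\big).
\]
The zero set $C$ of $\vh$ in $Y$ is a graph over $C_0$. On $C$, the Jacobian of the last three equations with respect to $(c,s,r)$ has determinant $-2r\ne0$. So (i) and (ii) hold, with the lift of $\tau$ and with $\vy_0=(\va,0,1,0,\dot f(\va,0))$.

Using Lemma~\ref{lem:circle}, define
\[
T_\pm(\vy,\theta)=W(c,\pm s,\theta)\mp cf .
\]
Let $\vy\in C$, and let $\theta$ be a quiet KKT point of $T_\pm(\vy,\cdot)$. Write $W'$ for the angular derivative of $W$ at the angle $\pm\varphi$, so that $W'\le-\mu_0$. Since $c=\dot f/r$,
\[
\pm\partial_\tau T_\pm=(W'+sf)\,\dot\varphi-\frac{\dot f^2}r,\qquad\dot\varphi=\frac{\eta\,(g\ddot f-\dot f\dot g)}{r^2}.
\]
The factor $W'+sf$ is at most $-\mu_0/2$, and it is bounded independently of $\eta$.

Where $g\ddot f-\dot f\dot g>0$, we have $\dot\varphi>0$ and so $\pm\partial_\tau T_\pm<0$. This relatively open part of $C_0$ does not depend on $\eta$. It contains every zero of $\dot f$, because $g\ddot f=t\ddot f^2>0$ at such a zero. On its compact complement, $|\dot f|\ge\mu_1$ for some $\mu_1>0$ independent of $\eta$. There $\dot\varphi=O(\eta)$, so $\pm\partial_\tau T_\pm\le O(\eta)-\mu_1^2<0$ for small $\eta$. This proves (iii).

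By Lemma~\ref{lem:strands}, every quiet KKT point of the resulting $F_0$ has $\vz\in U$.

\paragraph{Step 4: the exact output}
Let $\Lambda$ be an integer of polynomial size that bounds all $|g_j|$ on $[-1,2]^n$. Add variables $\bm d\in[-1,1]^n$, $\vo\in[0,1]^n$, and $\bm\ell\in[0,\Lambda]^{2n}$. With $\vxi=\vz+\kappa\bm d$, define
\[
F=t_0\Big(F_0+\delta'\Big[\|\vo-\vxi\|^2+\sum_j\big(g_j(\vxi)+\ell_j\big)^2\Big]\Big).
\]
As $\delta'\to0$, quiet KKT points of $F$ accumulate, in the variables of $F_0$, only at quiet KKT points of $F_0$. So for small $\delta'$ they all have $\vz\in U$.

At such a point, the conditions for $\vo$ and $\bm\ell$ say that $\vo$ is the projection of $\vxi$ onto $[0,1]^n$ and that $\ell_j=\max\{-g_j(\vxi),0\}$. The gradient of the bracket with respect to $\vxi$ is then $\nabla P(\vxi)$. So the conditions for $\bm d$ say that $\vxi$ is a KKT point of $P$ on $\vz+[-\kappa,\kappa]^n$. By \eqref{eq:U}, $\vxi$ is a solution, and hence $\vo=\vxi$. The output coordinates are those of $\vo$ that correspond to the $x_{ia}$.

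\paragraph{Step 5: fixing the parameters}
The factor $t_0$ clears the only denominator, so $F$ is a polynomial in its variables and the parameters jointly. It has an arithmetic circuit of polynomial size. Indeed, determinants have such circuits~\citep{Ber84}, and we differentiate only a constant number of times, each time at polynomial cost.

The statement ``at every quiet KKT point of $F$, the vector $\vo$ is a solution'' has one block of universal quantifiers. Its atoms involve the partial derivatives of $F$, the polynomials $g_j$, and comparisons of single coordinates with constants. We have shown that it holds in the regime \eqref{eq:order}. Lemma~\ref{lem:inf} provides values of the parameters, with circuits of polynomial size, at which it holds. Substituting these circuits into $F$ completes the proof. \qed

\section{Further omitted proofs}
\label{app:member}

\begin{proof}[Proof of membership in Theorem~\ref{thm:complete}]
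\citet{ABFSTZ25} show that finding a pure proper equilibrium of a concise potential game is in $\PLS$. Such a profile solves every problem in the theorem.

We may take $c_{ia}(\vx)=\Phi(a,\vx_{-i})$, which has a small circuit. Nash's map then has a small circuit as well, so exact Nash equilibrium is in $\FIXP$, as in \citet{EY10}.

For $\FIXP_a$ it suffices to treat proper equilibria. Let $\psi(d)=\max\{\eps,\min\{1,1-d/\eta\}\}$. Consider the continuous map that sends $\vx$ to the profile in which player $i$ plays $a$ with probability proportional to
\[
\prod_b\psi\big(c_{ia}(\vx)-c_{ib}(\vx)\big).
\]
At a fixed point, all probabilities are at least $\eps^m/m$, where $m$ bounds the number of actions of a player. Moreover $c_{ia}\ge c_{ib}+\eta$ implies $\vx_i(a)\le\eps\,\vx_i(b)$. To see this, compare the two products factor by factor: $\psi$ is nonincreasing, and the factors indexed by $b$ are $\eps$ and $1$.

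As $\eta\to0$, fixed points therefore accumulate only at $\eps$-proper equilibria. As $\eps\to0$, these accumulate only at proper equilibria. So for $1\gg\eps\gg\eta$, every fixed point is within $\delta/2$ of a proper equilibrium. This statement has a constant number of quantifier blocks, and Lemma~\ref{lem:inf} provides circuits for suitable $\eps$ and $\eta$. It remains to approximate a fixed point to within $\delta/2$, which is a problem in $\FIXP_a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:congestion}]
With quadratic delays, Rosenthal's potential is a cubic polynomial in the loads. It is thus an explicit sum of terms that each involve at most three players, and the game is concise.

For hardness we refine the translation of \citet{BR21}. Fix $k\le3$ players of a cubic game and one action for each. Create a resource that is used by exactly these actions and has delay $c\,\ell^{k-1}$ at load $\ell$, where $c\ge0$. Its contribution to Rosenthal's potential is $c\,(k-1)!$ times the product of the indicators of the $k$ actions, plus terms of lower degree. Replacing one of the actions by the other action of the same player reverses the sign of the top monomial.

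We can therefore match the monomials of any cubic multilinear $\Phi$ in order of decreasing degree. The resulting congestion game has potential $\Phi$ up to an additive constant. The two games have the same cost differences, and hence the same Nash, perfect, and proper equilibria.
\end{proof}

\end{document}
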